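\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\C{{\cal C}}
\def\U{{\cal U}}
\def\G{{\cal G}}
\def\E{{\cal E}}
\def\N{{\cal N}}
\def\R{{\cal R}}
\renewcommand{\S}{{\cal S}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Counterexamples to the Many-Server Conjecture\\ for Parallel Service Systems under FCFS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parallel service systems with many servers under first come first served (FCFS). Adan, Boon and Weiss conjectured that their matching rates approach those of the FCFS infinite bipartite matching model, and based a staffing algorithm on this conjecture. We disprove it, using five server pools and service times that depend only on the customer type. Two different designs can prescribe the same workforce, and the stationary matching rates can stay bounded away from those of every infinite matching model. Both failures occur in underload, at critical load and in overload. The proofs use the positions of the servers. They also show that Wachspress maps between convex polytopes need not be injective in any dimension greater than two.
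\end{abstract}

\section{Introduction}
\label{sec.intro}

In a parallel service system, customers of several types are served by several pools of servers, and a bipartite graph specifies which pools can serve which types. Call centers with skill based routing are the standard example. We consider the policy FCFS-ALIS: a server who becomes free takes the compatible customer who has waited longest, and an arriving customer is assigned to the longest idle compatible server. To staff such a system one needs its \emph{matching rates}, the long run fractions of services in which a given pool serves a given type.

Matching rates are known only in special cases. Talreja and Whitt \cite{tw} treat trees and complete graphs. Adan and Weiss \cite{aw14} treat Poisson arrivals with exponential service times that depend only on the server. With a fixed number of servers, the example of Foss and Chernova \cite{fc} and the simulations of Nov, Weiss and Zhang \cite{nwz} indicate that no formula in the mean service times can be expected.

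The FCFS infinite bipartite matching model \cite{ckw,aw12,abmw} is much simpler. It matches two i.i.d.\ sequences of types, and its matching rates are explicit. Adan, Boon and Weiss \cite{abw} conjectured that these are also the matching rates of a general parallel service system when the number of servers is large. They derived staffing algorithms from the conjecture and supported them by extensive simulation. Zhan and Weiss \cite{zw} took a first step toward a proof by analyzing the exponential N-system. We know of no published proof or counterexample. {\it Does the infinite matching model give the long run matching rates of every many-server system with complete resource pooling?}

Our approach is related to that of \cite{nwz}, which does not treat many-server scaling. There the system is described by the positions that the servers have reached. The order of the positions determines who serves whom, each set of servers that falls behind is compared with the customers that only it can serve, and on a tree the resulting equations can be solved. Similarly, in the infinite matching model, the gaps between positions are independent when the graph is a tree, and we perturb a tree to obtain our example. In the queueing system, the comparison for lagging sets from \cite{nwz} gives bounds that are uniform in the number of servers.

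The positions also lead to a question in geometry. The map from a design to its workforce turns out to be a Wachspress map between two polytopes. Floater and Kosinka \cite{fk} proved that Wachspress maps between convex polygons are injective. As far as we know, the case of higher dimension has remained open; see Winter \cite{winter} for recent work on these maps. {\it Are Wachspress maps between combinatorially equivalent convex polytopes always injective?}

We answer both questions in the negative. Specifically, we
\begin{itemize}
\item construct two designs with different matching rates and identical staffing, so that the algorithm of \cite{abw} fails for at least one of them, whatever the shape of the service time distributions (Theorem \ref{thm.design});
\item construct many-server sequences of Markovian systems whose stationary matching rates stay a fixed distance from those of \emph{every} infinite matching model (Theorem \ref{thm.stationary});
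\item construct non-injective Wachspress maps in every dimension $N\ge3$ (Theorem \ref{thm.wachspress}).
\end{itemize}
Multiple equilibria are familiar in loss networks with alternative routing \cite{ghk}, and Stolyar and Yudovina \cite{sy} showed that a natural load balancing rule can have an unstable many-server equilibrium. Our argument needs neither fluid limits nor a stability analysis. It uses the continuity of stationary distributions and the Brouwer degree.

Section \ref{sec.model} describes the model and states the conjecture. Section \ref{sec.positions} expresses the matching rates through the positions, and Section \ref{sec.tree} constructs the example. Sections \ref{sec.design} and \ref{sec.stationary} disprove the two forms of the conjecture. Section \ref{sec.wachspress} is about Wachspress maps.

\section{The stochastic model and the conjecture}
\label{sec.model}

There are customer types $i\in\C$ and pools $j\in\S=\{1,\ldots,J\}$, with $n_j$ servers in pool $j$. Type $i$ is compatible with the nonempty set of pools $\S(i)$. For $S\subseteq\S$, let $\U(S)=\{i:\S(i)\subseteq S\}$ be the set of types that can be served only in $S$. A set used as a subscript denotes summation, as in $\beta_S=\sum_{j\in S}\beta_j$.

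Customers arrive in a renewal stream of rate $\lambda$, and their types are i.i.d.\ with probabilities $\alpha_i>0$. A customer of type $i$ has patience with distribution $F_i$, and abandons if it runs out before service starts. Service of type $i$ in pool $j$ has mean $m_{ij}$. All these random quantities are independent, and the policy is FCFS-ALIS. We write $f=(f_{ij})$ for the matrix of matching rates.

In the infinite matching model there are two independent i.i.d.\ sequences, one of customer types with distribution $\alpha$ and one of server types with distribution $\beta$. Each customer in turn is matched to the first compatible server who is still unmatched. Complete resource pooling is the condition
\begin{equation}
\label{eq.crp}
\beta_S>\alpha_{\U(S)},\qquad \emptyset\ne S\subsetneq\S.
\end{equation}
Under (\ref{eq.crp}), the fraction of $(i,j)$ matches converges almost surely to a constant $r_{ij}(\alpha,\beta)$, and this matrix has row sums $\alpha$ and column sums $\beta$ \cite{aw12}. For a given graph, let $\R$ be the set of all matrices $r(\alpha,\beta)$ obtained in this way, as both $\alpha$ and $\beta$ vary.

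A \emph{design} \cite[Section 4]{abw} consists of a vector $\beta$, a target idle time $T\ge0$ and a target waiting time $W\ge0$, with $TW=0$. The case $T>0$ is the quality driven (QD) mode, $W>0$ is the efficiency driven (ED) mode, and $T=W=0$ is the QED mode. Put
\[
\tilde\lambda=\lambda\sum_i\alpha_i(1-F_i(W)),\qquad
\tilde\alpha_i=\lambda\alpha_i(1-F_i(W))/\tilde\lambda .
\]
The pair $(\tilde\alpha,\beta)$ must satisfy (\ref{eq.crp}), and the design prescribes
\begin{equation}
\label{eq.staff}
n_j=\tilde\lambda\sum_i r_{ij}(\tilde\alpha,\beta)\,(m_{ij}+T)
\end{equation}
servers in pool $j$, rounded to an integer.

The conjecture is stated informally in \cite[Sections 1 and 3]{abw}. We consider two precise forms. The first is the one that the algorithm relies on. The second does not specify which infinite matching model is to appear.
\begin{description}
\item[(A)] For every design, the matching rates of the system staffed by (\ref{eq.staff}) converge to $r(\tilde\alpha,\beta)$ as $\lambda\to\infty$.
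\item[(B)] Fix the graph and the service and patience distributions. Let $\lambda\to\infty$, with $\alpha$ and the ratios $n_j/\lambda$ converging to positive limits. Suppose that the row and column sums of $f$ satisfy (\ref{eq.crp}) with a margin bounded away from zero. Then the distance from $f$ to $\R$ tends to zero.
\end{description}

We use two graphs, both with $J=5$. The graph $\G_7$ has seven \emph{flexible} types, each compatible with two pools and named after them:
\[
12,\quad 23,\quad 34,\quad 45,\quad 13,\quad 14,\quad 25.
\]
The graph $\G_{12}$ has in addition five \emph{dedicated} types, each compatible with a single pool.

\section{Server positions and matching rates}
\label{sec.positions}

The following theorem is a continuous form of the product form solution of \cite{aw12,abmw}. Integrating its density over a fixed ordering of the coordinates gives their weight for the corresponding permutation of the servers. We include a direct proof. Let
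\[
g(h)=\sum_i\alpha_i\min_{j\in\S(i)}h_j,\qquad h\in\bR^J,
\]
and let $u_1,u_2,\ldots$ denote the unit coordinate vectors.

\begin{theorem}
\label{thm.positions}
Identify vectors in $\bR^J$ that differ by a multiple of $(1,\ldots,1)$. Under {\rm(\ref{eq.crp})}, the function $e^{g(h)-\beta\cdot h}$ can be normalized to a probability density $\pi$ on this quotient space, and
\[
r_{ij}(\alpha,\beta)=\alpha_i\,\pi\Big(h_j=\min_{k\in\S(i)}h_k\Big),\qquad j\in\S(i).
\]
\end{theorem}

\begin{proof}
Let $S_t=\{j:h_j>t\}$. The types whose minimum exceeds $t$ are exactly those in $\U(S_t)$. Hence
\begin{equation}
\label{eq.levels}
\beta\cdot h-g(h)=\int_{\min h}^{\max h}\big(\beta_{S_t}-\alpha_{\U(S_t)}\big)\,dt .
\end{equation}
By (\ref{eq.crp}) this is at least a positive multiple of the span $\max h-\min h$, which proves integrability.

Place the servers, in order, at the points of an independent unit rate Poisson process. The pools then occupy independent Poisson processes of rates $\beta_j$. Define the position $H_j$ of pool $j$ as the location of its first unmatched server. A customer of type $i$ is matched to the pool in $\S(i)$ with the smallest position, and that position then advances by a fresh exponential variable of rate $\beta_j$. So $H$ is a Markov chain, and from almost every state $h$, coordinate $j$ moves with probability $\partial_jg(h)$.

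If the current state has density $e^{g(h)-\beta\cdot h}$, the next state has density
\begin{align*}
&\sum_j\int_0^\infty e^{g(h-tu_j)-\beta\cdot(h-tu_j)}\,\partial_jg(h-tu_j)\,\beta_je^{-\beta_jt}\,dt\\
&\qquad=\sum_j\beta_je^{-\beta\cdot h}\Big(e^{g(h)}-\lim_{t\to\infty}e^{g(h-tu_j)}\Big)=e^{g(h)-\beta\cdot h}.
\end{align*}
The limits vanish because, by (\ref{eq.crp}), every pool has a compatible type. Thus $\pi$ is stationary.

From any state $h$, with positive probability, each of the next $J$ customers is compatible with the pool that is then furthest behind and moves it beyond $\max h$. On this event the new positions have a positive density on $(\max h,\infty)^J$, and this set projects onto the whole quotient space. Hence $\pi$ is ergodic. The initial positions are independent exponentials, so their law is absolutely continuous with respect to $\pi$. The ergodic theorem now gives the matching rates.
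\end{proof}

It is convenient to work with the gaps between positions. We introduce the notation in a general form, which will also serve in Section \ref{sec.wachspress}. Let $\E$ be a finite set of nonzero vectors in $\bR^N$. Let $a=(a_e)_{e\in\E}$ be nonnegative weights such that the vectors of positive weight span $\bR^N$. Define
\[
a[z]=\sum_{e\in\E}a_ez_e\,e,\qquad P_a=\{a[z]:z\in[0,1]^\E\}.
\]
The polytope $P_a$ is a zonotope, with support function $x\mapsto\sum_ea_e(e\cdot x)^+$. For $y\in\inte P_a$, let $X$ be a random vector with density proportional to
\begin{equation}
\label{eq.density}
\exp\Big(y\cdot x-\sum_ea_e(e\cdot x)^+\Big),
\end{equation}
and put $p_e(a,y)=\bP(e\cdot X>0)$. The density decays exponentially. By dominated convergence, $p=(p_e)$ is jointly continuous in $(a,y)$ and smooth in $y$, and
\begin{equation}
\label{eq.basic}
\frac{\partial p_e}{\partial y_k}=\Cov\big({\mathbf 1}\{e\cdot X>0\},X_k\big),\qquad
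a[p(a,y)]=y,\qquad p(ca,cy)=p(a,y)\quad(c>0).
\end{equation}
The second identity holds because the gradient of the density integrates to zero. The third follows by rescaling $X$.

In $\G_7$ and $\G_{12}$, write $\S(i)=\{j(i),l(i)\}$ with $j(i)\le l(i)$, and put
\[
e_i=\sum_{k=j(i)}^{l(i)-1}u_k\in\bR^4,\qquad
\Lambda_\alpha(\beta)_k=\sum_{i:\,j(i)\le k}\alpha_i-\sum_{j\le k}\beta_j,\quad k=1,\ldots,4.
\]
Dedicated types have $e_i=0$. We identify the flexible types with their vectors and call this set $\E$. The map $\Lambda_\alpha$ is an affine bijection from the hyperplane $\sum_j\beta_j=1$ onto $\bR^4$. If each flexible type $i$ sends a fraction $z_i$ of its weight $\alpha_i$ to pool $l(i)$ and the rest to pool $j(i)$, then the resulting pool totals $\beta$ satisfy
\begin{equation}
\label{eq.split}
\Lambda_\alpha(\beta)=\alpha[z].
\end{equation}

\begin{corollary}
\label{cor.gaps}
On $\G_7$ and $\G_{12}$, condition {\rm(\ref{eq.crp})} holds if and only if $y=\Lambda_\alpha(\beta)$ lies in $\inte P_\alpha$. In that case $r_{i,l(i)}(\alpha,\beta)=\alpha_i\,p_i(\alpha,y)$ for every flexible type $i$.
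\end{corollary}

\begin{proof}
Put $x_k=h_k-h_{k+1}$. Then $e_i\cdot x=h_{j(i)}-h_{l(i)}$, and
\[
g(h)-\beta\cdot h=y\cdot x-\sum_i\alpha_i(e_i\cdot x)^+.
\]
The right side is negative for all $x\ne0$ exactly when $y\in\inte P_\alpha$. By (\ref{eq.levels}), the left side is negative for all nonconstant $h$ exactly when (\ref{eq.crp}) holds; for necessity take $h$ to be the indicator of $S$. The formula follows from Theorem \ref{thm.positions}.
\end{proof}

\section{Systems close to a tree}
\label{sec.tree}

Given two positive weight vectors $a,w$ on $\E$, define
\[
\Theta(y)=w[p(a,y)],\qquad y\in\inte P_a .
\]
In the queueing application, $a$ counts customers and $w$ counts work. Then $\Theta$ maps the division of the customers among the pools to the division of the work. We first show that $\Theta$ can reverse orientation.

For a vector $d$ whose last nonzero coordinate is positive, let $d^*$ be obtained from $d$ by multiplying that coordinate by $2/5$.

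\begin{lemma}
\label{lem.fold}
Suppose that $\E$ contains $u_1,\ldots,u_N$. Suppose that it also contains vectors $d_1,\ldots,d_N$, each with positive last nonzero coordinate, such that
\begin{equation}
\label{eq.sign}
\det(d_1,\ldots,d_N)\,\det(d_1^*,\ldots,d_N^*)<0.
\end{equation}
Then there are positive probability vectors $a,w$ on $\E$ and a point $y^0\in\inte P_a$ with $\det D\Theta(y^0)<0$.
\end{lemma}

\begin{proof}
We first allow zero weights. For $\epsilon>0$, let $a_{u_k}=\frac32\epsilon^k$, let $a_e=0$ for all other $e$, and let $y^0_k=\epsilon^k$. By (\ref{eq.density}), $X_k=\epsilon^{-k}\xi_k$, where the $\xi_k$ are i.i.d.\ with density $\frac13e^{-t/2}$ for $t>0$ and $\frac13e^{t}$ for $t\le0$. Direct integration gives
\[
\bE\xi_k=1,\qquad \bE\xi_k^2=6,\qquad \Cov({\mathbf 1}\{\xi_k>0\},\xi_k)=\tfrac43-\tfrac23=\tfrac23 .
\]

Let $d=(d^1,\ldots,d^N)$ have last nonzero coordinate $d^L>0$. The event $\{d\cdot X>0\}$ is
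\[
A=\{\xi_L+R>0\},\qquad R=\sum_{k<L}\epsilon^{L-k}\frac{d^k}{d^L}\,\xi_k .
\]
We compute $\Cov({\mathbf 1}_A,\xi_k)$ as $\epsilon\to0$. For $k>L$ it is zero, and for $k=L$ it tends to $2/3$. For $k<L$, let $R'$ be $R$ without its $k$th term, and let $\Phi(t)=\bP(\xi_L>-t)$. This function has a bounded continuous derivative, with $\Phi'(0)=1/3$. Since $R'$ is independent of $\xi_k$, the mean value theorem and dominated convergence give
\[
\Cov({\mathbf 1}_A,\xi_k)=\bE\big[(\Phi(R)-\Phi(R'))(\xi_k-1)\big]
=\epsilon^{L-k}\frac{d^k}{d^L}\Big(\frac53+o(1)\Big).
\]
By (\ref{eq.basic}), the three cases combine into
\[
\frac{\partial p_d}{\partial y_k}(a,y^0)=\frac{5\epsilon^L}{3d^L}\cdot\epsilon^{-2k}\cdot\big((d^*)^k+o(1)\big).
\]
The first factor is positive and depends only on $d$. The second is positive and depends only on $k$. We can therefore fix $\epsilon$ so small that $\det(\nabla p_{d_1},\ldots,\nabla p_{d_N})$ has the sign of $\det(d_1^*,\ldots,d_N^*)$.

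Let $w_e=1$ for $e\in\{d_1,\ldots,d_N\}$ and $w_e=0$ otherwise. Then $D\Theta=\sum_ld_l(\nabla p_{d_l})^{\top}$, so
\[
\det D\Theta(y^0)=\det(d_1,\ldots,d_N)\,\det(\nabla p_{d_1},\ldots,\nabla p_{d_N})<0 .
\]

Now replace every zero weight in $a$ and in $w$ by $\delta>0$. This enlarges $P_a$ and decreases the function (\ref{eq.density}). By dominated convergence the covariances in (\ref{eq.basic}) converge as $\delta\to0$, so the determinant is still negative for small $\delta$. Finally, divide $a$ and $y^0$ by $\sum_ea_e$, and divide $w$ by $\sum_ew_e$. By (\ref{eq.basic}) this multiplies $D\Theta$ by a positive constant.
\end{proof}

The lemma applies to $\G_7$. The types $12,23,34,45$ are the unit vectors. For $d_1,\ldots,d_4$ take the types $13,14,25,45$. Writing them as rows,
\begin{equation}
\label{eq.example}
\det\begin{pmatrix}1&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&0&1\end{pmatrix}=-1,\qquad
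\det\begin{pmatrix}1&2/5&0&0\\1&1&2/5&0\\0&1&1&2/5\\0&0&0&2/5\end{pmatrix}=\frac2{25}.
\end{equation}
In this example nearly all the customers belong to the tree $1-2-3-4-5$, and nearly all the work belongs to a different tree, $3-1-4-5-2$.

We now turn the local sign into a global statement. For positive weights $a,w$, the polytopes $P_a$ and $P_w$ have the same normal fan, cut out by the hyperplanes $e^\perp$. Let $\N$ be their common set of outer unit facet normals. Define the slacks and the shrunken polytope by
\[
\slk_a(\nu,y)=\sum_ea_e(\nu\cdot e)^+-\nu\cdot y,\qquad
P_a^\eta=\{y:\slk_a(\nu,y)\ge\eta\text{ for all }\nu\in\N\},
\]
and likewise for $w$. For $z\in[0,1]^\E$ we have $\slk_a(\nu,a[z])=\sum_ea_e\big((\nu\cdot e)^+-z_e\,\nu\cdot e\big)$, and every term is nonnegative. Hence, with $K=\max_e\max(a_e/w_e,w_e/a_e)$,
\begin{equation}
\label{eq.slack}
K^{-1}\slk_w(\nu,w[z])\le\slk_a(\nu,a[z])\le K\slk_w(\nu,w[z]).
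\end{equation}
In particular, $\Theta$ maps $\inte P_a$ into $\inte P_w$.

We use the following standard properties of the Brouwer degree \cite[Chapter 1]{deimling}. It is invariant under homotopies that avoid the target on the boundary, and it is additive over disjoint regions. A nonzero degree implies that a solution exists. A solution with nonsingular Jacobian contributes the sign of its determinant.

\begin{lemma}
\label{lem.degree}
Let $\psi:P_a^\eta\to\bR^N$ be continuous, where $P_a^\eta$ has nonempty interior. Suppose that $b\in\bR^N$ satisfies $\nu\cdot\psi(y)>\nu\cdot b$ whenever $y\in P_a^\eta$, $\nu\in\N$ and $\slk_a(\nu,y)=\eta$. Then $\psi$ has degree $1$ at $b$. The same holds with $w$ in place of $a$.
\end{lemma}

\begin{proof}
Fix an interior point $y'$. Every boundary point $y$ has $\slk_a(\nu,y)=\eta$ for some $\nu$. For $0\le t\le1$, the vector $(1-t)(\psi(y)-b)+t(y-y')$ has positive inner product with this $\nu$. So the homotopy has no zero on the boundary, and the degree equals that of $y\mapsto y-y'$.
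\end{proof}

\begin{theorem}
\label{thm.fibre}
Let $a,w,y^0$ be as in Lemma {\rm\ref{lem.fold}}, and let $q^0=\Theta(y^0)$. Then $\Theta$ maps $\inte P_a$ onto $\inte P_w$. The equation $\Theta(y)=q^0$ has the isolated solution $y^0$ and at least one other solution $y^1$.
\end{theorem}

\begin{proof}
Let $q\in\inte P_w$. Take $\eta>0$ so small that $y^0\in\inte P_a^\eta$ and $K\eta<\min_{\nu\in\N}\slk_w(\nu,q)$. If $\slk_a(\nu,y)=\eta$, then (\ref{eq.basic}) and (\ref{eq.slack}) give $\slk_w(\nu,\Theta(y))\le K\eta$, and so $\nu\cdot\Theta(y)>\nu\cdot q$. By Lemma \ref{lem.degree}, $\Theta$ has degree $1$ at $q$ on $P_a^\eta$. Hence it is onto.

The solution $y^0$ is isolated by the inverse function theorem. If it were the only solution for $q=q^0$, the degree would be $-1$.
\end{proof}

\section{Two designs with the same staffing}
\label{sec.design}

In this section and the next, $a=\alpha$, $w$, $y^0$ and $y^1$ are those given by (\ref{eq.example}) and Theorem \ref{thm.fibre} for the seven flexible types.

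\begin{theorem}
\label{thm.design}
On $\G_7$ there are vectors $\beta^0\ne\beta^1$, both satisfying {\rm(\ref{eq.crp})} with $\alpha$, that have the following property. For every $T\ge0$ there are mean service times $m_{ij}=m_i>0$ such that the designs $(\beta^0,T,W)$ and $(\beta^1,T,W)$ prescribe the same staffing. This holds for every $\lambda$, every common patience distribution $F$, and every $W$ with $TW=0$ and $F(W)<1$. Consequently {\rm(A)} is false in each of the QD, QED and ED modes.
\end{theorem}

\begin{proof}
Let $\beta^k=\Lambda_\alpha^{-1}(y^k)$ for $k=0,1$. These satisfy (\ref{eq.crp}) by Corollary \ref{cor.gaps}. Put $m_i=c\,w_i/\alpha_i-T$, with $c$ so large that every $m_i$ is positive. All types have the same patience distribution, so $\tilde\alpha=\alpha$, and (\ref{eq.staff}) becomes
\[
n_j=c\tilde\lambda\,\theta^k_j,\qquad \theta^k_j=\sum_iw_i\,\frac{r_{ij}(\alpha,\beta^k)}{\alpha_i}.
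\]
By Corollary \ref{cor.gaps}, and by (\ref{eq.split}) with $w$ in place of $\alpha$, we have $\Lambda_w(\theta^k)=\Theta(y^k)=q^0$. Hence $\theta^0=\theta^1$, and the two designs lead to the same queueing system for every $\lambda$. The matrices $r(\alpha,\beta^0)$ and $r(\alpha,\beta^1)$ have different column sums, so the matching rates of this system cannot converge to both.
\end{proof}

Only the means of the service times enter this proof. No assumption on the shape of the service time or interarrival distributions can therefore restore (A).

\section{Matching rates outside the infinite matching model}
\label{sec.stationary}

Theorem \ref{thm.design} leaves open the possibility that a large system always selects \emph{some} solution of the staffing equations. We now exclude this. The reason is that the stationary matching rates of a finite system depend continuously on its parameters, while no solution can be selected continuously, even approximately.

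\begin{lemma}
\label{lem.section}
There are $\eta>0$ and $0<c_0\le\eta/2$ with the following property. Let $z:P_w^\eta\to[0,1]^\E$ be continuous, with $|w[z(q)]-q|\le c_0$ for all $q$. Then $\alpha[z(q)]\in P_\alpha^{\eta/(2K)}$ for all $q$, and there is a point $q\in P_w^\eta$ with
\[
\big|\Theta(\alpha[z(q)])-q\big|\ge c_0 .
\]
\end{lemma}

\begin{proof}
Choose $\eta$ so that $q^0\in\inte P_w^\eta$ and $\slk_\alpha(\nu,y^k)>2K\eta$ for all $\nu\in\N$ and $k=0,1$. By Theorem \ref{thm.fibre} there is a small sphere $\Gamma\subset\inte P_\alpha$ around $y^0$ that separates $y^0$ from $y^1$ and on which $\Theta\ne q^0$. Choose $c_0\le\eta/2$ so that $|\Theta-q^0|\ge3c_0$ on $\Gamma$.

Put $b(q)=\alpha[z(q)]$. All slacks of $w[z(q)]$ are at least $\eta/2$, so the first claim follows from (\ref{eq.slack}). If $\slk_w(\nu,q)=\eta$, then (\ref{eq.slack}) also gives $\slk_\alpha(\nu,b(q))\le2K\eta$, and so $\nu\cdot b(q)>\nu\cdot y^k$. By Lemma \ref{lem.degree} there are points $q',q''\in P_w^\eta$ with $b(q')=y^0$ and $b(q'')=y^1$.

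Suppose that $|\Theta(b(q))-q|<c_0$ for all $q$. Then $q'$ and $q''$ are within $c_0$ of $q^0$, and so is the whole segment between them. Along this segment $b$ moves continuously from $y^0$ to $y^1$, so $b(q)\in\Gamma$ at some point $q$ of it. At that point $|\Theta(b(q))-q|\ge2c_0$, a contradiction.
\end{proof}

For $q\in P_w$ let $\theta(q)=\Lambda_w^{-1}(q)$. By (\ref{eq.split}), $\theta(q)$ is a division of the weights $w_i$ among compatible pools. We define a system $\Sigma_n(q)$ on $\G_{12}$, with $n$ identical servers in each pool. Type $i$ arrives in a Poisson stream of rate $\varrho n\gamma_i$ and has exponential service times of mean $m_i$, where
\[
(\gamma_i,m_i)=\begin{cases}
(\alpha_i,\;w_i/\alpha_i), & i\text{ flexible},\\
(1-\theta_j(q),\;1), & i\text{ dedicated to pool }j.
\end{cases}
\]
Patience is exponential with rate $\kappa$. Each pool is incompatible with some flexible type, so $1-\theta_j(q)\ge\min_iw_i$. We have $\sum_i\gamma_i=\sum_i\gamma_im_i=5$. The load per server is therefore $\varrho$, and $q$ affects only the mix of dedicated customers. Moreover,
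\begin{equation}
\label{eq.cd}
|S|-\sum_{i\in\U(S)}\gamma_im_i=\theta_S(q)-w_{\U(S)}\ge0,\qquad S\subseteq\S,
\end{equation}
where $w_{\U(S)}$ counts flexible types only. If $q\in\inte P_w$, the inequality is strict for $\emptyset\ne S\subsetneq\S$, by Corollary \ref{cor.gaps} applied to $w$. This is the resource pooling condition of \cite[Section 6]{nwz} for service rates that depend only on the customer type.

Below, the constant $C$ and the constants in $O(\cdot)$ depend only on $\alpha$ and $w$.

\begin{lemma}
\label{lem.finite}
Let $0<\zeta\le1/2$, $|\varrho-1|\le\zeta$, $0<\kappa\le\zeta^2$ and $n\ge1$. For $q\in P_w$, the system $\Sigma_n(q)$ has a unique stationary distribution. Let $n\phi_{ij}(q)$ be the stationary rate at which pool $j$ serves type $i$. Then $\phi$ is continuous in $q$, and
\begin{equation}
\label{eq.balance}
\sum_j\phi_{ij}=\gamma_i+O(\zeta),\qquad \sum_im_i\phi_{ij}=1+O(\zeta).
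\end{equation}
\end{lemma}

\begin{proof}
Record the sequence of waiting types, the type served by each busy server, and the order of the idle servers. This is a countable Markov chain. From any state the system can empty, then receive $n$ dedicated customers for each pool, and then complete their services in a prescribed order. So there is a state that is accessible from all others.

Every customer leaves at rate at least $\min(\kappa,\min_i1/m_i)$. The number of customers is thus dominated by an M/M/$\infty$ queue that does not depend on $q$. Hence the stationary distribution exists, is unique, and is tight uniformly in $q$. Each balance equation has finitely many terms, with coefficients continuous in $q$. As $q$ converges, every limit point of the stationary distributions is therefore the stationary distribution at the limit. Finally, $nm_i\phi_{ij}$ is the mean number of servers of pool $j$ who are serving type $i$. This is the expectation of a bounded function, so $\phi$ is continuous.

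To prove (\ref{eq.balance}), we measure the position of each server $s$ by its lag behind the arrival stream. Let $V_s(t)$ be the time until $s$ finishes all those customers who have arrived by time $t$ and whom it will serve. Under FCFS, later arrivals do not affect this quantity. Let $Y_i$ be the minimum of $V_s$ over the servers compatible with type $i$. An arrival of type $i$ is served with probability $e^{-\kappa Y_i}$. In that case its service time is added to $V_s$ for a server $s$ that attains the minimum. Between arrivals, each positive $V_s$ decreases at rate one. This is the join the shortest workload representation used in \cite{fc,nwz}.

Let $S_x$ be the set of pools in which all servers have $V_s>x$. Then $Y_i>x$ exactly when $i\in\U(S_x)$. By (\ref{eq.cd}),
\[
n\sum_i\gamma_im_i{\mathbf 1}\{Y_i>x\}\le n|S_x|\le\sum_s{\mathbf 1}\{V_s>x\}.
\]
Define $v$ by $e^{-\kappa v}=(1-\zeta)/(1+\zeta)$. Integration over $x>v$ gives
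\begin{equation}
\label{eq.lag}
n\sum_i\gamma_im_i(Y_i-v)^+\le\sum_s(V_s-v)^+ .
\end{equation}

Consider $L=\sum_s((V_s-v)^+)^2$. A served arrival of type $i$ with service time $\sigma$ increases $L$ by at most $2(Y_i-v)^+\sigma+\sigma^2$. When $Y_i>v$ we have $\varrho e^{-\kappa Y_i}\le1-\zeta$. The drift of $L$ is therefore at most
\[
-2\sum_s(V_s-v)^++2(1-\zeta)\,n\sum_i\gamma_im_i(Y_i-v)^++Cn
\le-2\zeta n\sum_i\gamma_im_i(Y_i-v)^++Cn,
\]
where we used (\ref{eq.lag}). Start the system empty. Since $L\ge0$, every time average of $\bE(Y_i-v)^+$ is $O(1/\zeta)$. Also
\[
1-e^{-\kappa Y_i}\le1-e^{-\kappa v}+\kappa(Y_i-v)^+\le2\zeta+\zeta^2(Y_i-v)^+ .
\]
Arrivals are Poisson, so the long run fraction of type $i$ customers who abandon is $O(\zeta)$. This gives the first relation in (\ref{eq.balance}).

The quantity $\sum_im_i\phi_{ij}$ is the utilization of pool $j$, so it is at most $1$. By the first relation, the five utilizations add up to $5+O(\zeta)$. The second relation follows.
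\end{proof}

\begin{theorem}
\label{thm.stationary}
There are constants $c,\zeta>0$ and a compact set $Q\subset\inte P_w$ with the following property. For every $\varrho\in[1-\zeta,1+\zeta]$, every $\kappa\in(0,\zeta^2]$ and every $n\ge1$, there is $q_n\in Q$ such that the stationary matching rates $f$ of $\Sigma_n(q_n)$ satisfy:

{\rm(i)} the row and column sums of $f$ satisfy {\rm(\ref{eq.crp})} with margin at least $c$;

{\rm(ii)} $\max_{i,j}|f_{ij}-r_{ij}|\ge c$ for every $r\in\R$.

\noindent Along any subsequence on which $q_n$ converges, these systems contradict {\rm(B)}. Thus {\rm(B)} fails for $\varrho<1$, for $\varrho=1$ and for $\varrho>1$.
\end{theorem}

\begin{proof}
Take $\eta$ and $c_0$ from Lemma \ref{lem.section}, and let $Q=P_w^\eta$. For each flexible type $i$, let
\[
z_i(q)=\frac{\phi_{i,l(i)}(q)}{\phi_{i,j(i)}(q)+\phi_{i,l(i)}(q)}.
\]
For small $\zeta$ the denominator is positive, and $z$ is continuous by Lemma \ref{lem.finite}. By (\ref{eq.balance}), $f=\phi/5+O(\zeta)$ and $\phi_{i,l(i)}=\alpha_iz_i+O(\zeta)$. Subtracting the dedicated work from the utilization shows that pool $j$ performs flexible work $\theta_j(q)+O(\zeta)$ per server. Hence (\ref{eq.split}), with $w$ in place of $\alpha$, gives
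\begin{equation}
\label{eq.close}
w[z(q)]=q+O(\zeta).
\end{equation}
For small $\zeta$, Lemma \ref{lem.section} applies. It provides $q_n\in Q$ such that $z=z(q_n)$ satisfies
\begin{equation}
\label{eq.defect}
\alpha[z]\in P_\alpha^{\eta/(2K)},\qquad \big|\Theta(\alpha[z])-q_n\big|\ge c_0 .
\end{equation}

(i) The margin for a set $S$ is $\sum_{i\notin\U(S),\,j\in S}f_{ij}$. By (\ref{eq.cd}) and (\ref{eq.balance}),
\[
\sum_{i\notin\U(S),\,j\in S}m_i\phi_{ij}=\theta_S(q_n)-w_{\U(S)}+O(\zeta).
\]
For $\emptyset\ne S\subsetneq\S$, the function $\theta_S(q)-w_{\U(S)}$ has a positive minimum on $Q$. So (i) holds when $c$ and $\zeta$ are small.

(ii) Suppose that $\max_{i,j}|f_{ij}-r_{ij}(\alpha',\beta')|<c$ for some pair $(\alpha',\beta')$ satisfying (\ref{eq.crp}). Let $a'$ be the restriction of $5\alpha'$ to the flexible types, and let $y'=5\Lambda_{\alpha'}(\beta')$. Comparing row sums gives $a'=\alpha+O(c+\zeta)$. Corollary \ref{cor.gaps} and (\ref{eq.basic}) then give
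\[
p(a',y')=z+O(c+\zeta),\qquad y'=a'[p(a',y')]=\alpha[z]+O(c+\zeta).
\]
The function $p$ is uniformly continuous on a neighborhood of the compact set $\{\alpha\}\times P_\alpha^{\eta/(2K)}$. Therefore $p(\alpha,\alpha[z])-z\to0$ as $c+\zeta\to0$, uniformly in $n$, $\varrho$, $\kappa$ and $(\alpha',\beta')$. Together with (\ref{eq.close}), this yields $|\Theta(\alpha[z])-q_n|<c_0$ for small $c$ and $\zeta$, which contradicts (\ref{eq.defect}).
\end{proof}

\begin{remark}
The scope of the two counterexamples differs. In Theorem {\rm\ref{thm.design}} all parameters except $\lambda$ and the pool sizes are fixed. In Theorem {\rm\ref{thm.stationary}} the service and patience distributions, the load and the pool proportions are fixed, while the probabilities of the dedicated types converge. We do not know whether they can be kept constant. Both examples have widely separated type frequencies and mean service times. They concern long run rates, and they say nothing against the conjecture when service times depend only on the server.
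\end{remark}

\section{Wachspress maps}
\label{sec.wachspress}

Let $P\subset\bR^N$ be a convex polytope of dimension $N$, let $y\in\inte P$, and let $C_v$ be the normal cone at a vertex $v$. The Wachspress coordinates of $y$ \cite{warren}, in the polar form of \cite{jswd}, are
\[
\omega_v(y)=\frac{\vol\big(C_v\cap(P-y)^\circ\big)}{\vol\big((P-y)^\circ\big)},
\]
where $^\circ$ denotes the polar body. Suppose that $P'$ is combinatorially equivalent to $P$, with vertex correspondence $v\mapsto v'$. The Wachspress map from $P$ to $P'$ is $y\mapsto\sum_v\omega_v(y)v'$.

\begin{theorem}
\label{thm.wachspress}
For every $N\ge3$ there are two $N$-dimensional convex polytopes with the same normal fan whose Wachspress map is not injective on the interior. They can be chosen to be zonotopes with $N+2$ generators. They can also be chosen to be simple.
\end{theorem}

\begin{proof}
Let $h_P$ be the support function of $P$. The function $h_P(x)-y\cdot x$ is positively homogeneous, and its sublevel set at $1$ is $(P-y)^\circ$. Integrating over its sublevel sets gives
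\[
\int_{C_v}e^{y\cdot x-h_P(x)}\,dx=N!\,\vol\big(C_v\cap(P-y)^\circ\big).
\]
So $\omega_v(y)=\bP(X\in C_v)$, where $X$ has density proportional to $e^{y\cdot x-h_P(x)}$. If $P'$ has the same normal fan as $P$, then $\nabla h_{P'}=v'$ in the interior of $C_v$, and the Wachspress map is
\begin{equation}
\label{eq.wmap}
y\mapsto\bE\,\nabla h_{P'}(X).
\end{equation}
For $P=P_a$ and $P'=P_w$ we have $\nabla h_{P'}(x)=\sum_ew_e{\mathbf 1}\{e\cdot x>0\}\,e$ almost everywhere. The Wachspress map is then exactly $\Theta$.

Let $\E$ consist of the unit vectors together with $d_1=u_1+u_2$ and $d_2=2u_1+u_2+2u_3$. Put $d_k=u_k$ for $k\ge3$. Then
\[
\det(d_1,\ldots,d_N)=1-2<0,\qquad
\det(d_1^*,\ldots,d_N^*)=\big(1-\tfrac45\big)\big(\tfrac25\big)^{N-2}>0 .
\]
Thus (\ref{eq.sign}) holds, and Theorem \ref{thm.fibre} gives the zonotopes.

To obtain simple polytopes, move the facets of $P_a$ parallel to themselves by small generic amounts. This gives a simple polytope $B$ whose normal fan refines that of $P_a$. Translate $B$ so that it contains the origin. For $\tau>0$, the polytopes $P_a+\tau B$ and $P_w+\tau B$ both have the normal fan of $B$, so they are simple. By (\ref{eq.wmap}) and dominated convergence, their Wachspress map converges to $\Theta$ as $\tau\to0$, uniformly on compact subsets of $\inte P_a$.

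By the proof of Theorem \ref{thm.fibre}, the degree of $\Theta$ at $q^0$ is $-1$ on a small ball around $y^0$, and it is $1$ on a polytope $P_a^\eta$ that contains the ball. Both degrees persist for small $\tau$. Hence $q^0$ has a preimage inside the ball and another outside it.
\end{proof}

\begin{remark}
For an arbitrary graph with $m_{ij}=m_i$, Theorem {\rm\ref{thm.positions}} and {\rm(\ref{eq.wmap})} identify the staffing map for fixed $T$ and $W$ as a Wachspress map in dimension $J-1$. The two polytopes are weighted sums of the simplices spanned by the sets $\S(i)$. By the theorem of Floater and Kosinka {\rm\cite{fk}}, the ambiguity in Theorem {\rm\ref{thm.design}} therefore cannot occur for such service times with three pools. We leave the case of four pools open.
\end{remark}

\end{document}
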